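\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=32mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand\ten{\otimes}
\newcommand\tenL{\otimes^{\mathbf{L}}}
\newcommand\by{\times}
\renewcommand\H{\mathrm{H}}
\renewcommand\O{\mathscr{O}}
\newcommand\R{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\bA{\mathbb{A}}
\newcommand\bG{\mathbb{G}}
\newcommand\bP{\mathbb{P}}
\newcommand\vv{\mathbb{V}}
\newcommand\sA{\mathscr{A}}
\newcommand\sB{\mathscr{B}}
\newcommand\sC{\mathscr{C}}
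\newcommand\sI{\mathscr{I}}
\newcommand\sZ{\mathscr{Z}}
\newcommand\fT{\mathfrak{T}}
\newcommand\MH{\mathfrak{M}_{\mathcal{H}}}
\newcommand\MdR{\mathfrak{M}_{\mathrm{dR}}}
\newcommand\m{\mathfrak{m}}
\newcommand\fh{\mathfrak{h}}
\newcommand\im{\mathrm{Im\,}}
\newcommand\End{\mathrm{End}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\mal{\mathrm{Mal}}
\newcommand\univ{\mathrm{univ}}
\newcommand\Spec{\mathrm{Spec}\,}
\newcommand\ad{\mathrm{ad}\,}
\newcommand\Rees{\mathrm{Rees}}
\newcommand\SL{\mathrm{SL}}
\newcommand\MHS{\mathrm{MHS}}
\newcommand\MTS{\mathrm{MTS}}
\newcommand\row{\mathrm{row}}
\newcommand\half{\tfrac{1}{2}}

\begin{document}
\title{Weight filtrations on twistor moduli and the universal Malcev homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a weight filtration on the Deligne--Hitchin twistor stack of a compact K\"ahler manifold, and over it a complex analytic mixed Hodge structure on the universal relative Malcev homotopy type. This specialises to the usual mixed twistor structure at every reductive representation, and it has a convergent splitting near each of them, even where cohomology jumps. The filtration on the moduli stack is the smallest possible. In particular, the universal structure over a base of weight $0$ asserted by Pridham does not always exist, and we determine exactly when it does.
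\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be a compact K\"ahler manifold and $R$ a real reductive group. In \cite{mhs}, Pridham put a mixed twistor structure on the relative Malcev homotopy type $X^{\rho,\mal}$ of each Zariski-dense representation $\rho:\pi_1X\to R(\R)$, and showed that it splits over $\SL_2$. These homotopy types are fibres of one object $X^{R,\univ}$ over the de Rham moduli stack $\MdR$, and it is natural to ask whether their mixed twistor structures also fit together. The main theorem of \cite{Pri} (Theorem 6.4 there) asserts that they do so over the real analytic stack $\MH$ of pluriharmonic bundles. That stack sees only reductive representations, and it is given weight $0$.

Our main result (Theorem \ref{main}) gives a complex analytic universal structure over the whole of $\MdR$. For this, the moduli stack must carry a weight filtration of its own. The de Rham twistor stack $\fT$ is a Hodge filtration on $\MdR$, and we extend it to a stack $\fT_W$ over $\bA^1$ by degenerating it to the normal cones of all the strata on which cohomology is locally free. Over $\fT_W$ we construct an object $X^{R,\univ}_{\MHS}$, with a holomorphic action of the Deligne torus, whose formation commutes with base change. Every pluriharmonic bundle gives a section of $\fT_W$, along which we recover the mixed twistor structure of \cite{mhs}.

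Near each such section, the moduli stack and the homotopy type split together on pulling back to $\SL_2$ (Theorem \ref{split}). The splitting is canonical and convergent, and it needs no hypothesis of smoothness, Zariski density or constancy of cohomology. It shows that the weight and Hodge filtrations are opposed along these sections (Corollary \ref{opposed}). It also implies that only countably many complex homotopy types $X^{\rho,\mal}$ occur as $\rho$ ranges over the reductive representations (Corollary \ref{rigid}).

The change of base is necessary. We determine all filtrations on the local rings of the base over which a universal weight filtration can exist, and ours is the smallest (Proposition \ref{minimal}). It follows that \cite{Pri} Theorem 6.4 is false as stated, already for a product of two curves (Example \ref{counter}). The difficulty is that good truncation does not commute with base change. That theorem holds if and only if $\H^1(X,\ad\rho)$ annihilates the cohomology of $X^{\rho,\mal}$ for every real Zariski-dense $\rho$ (Corollary \ref{criterion}). The principle of two types and the splitting in \cite{Pri} Lemma 6.5 and Proposition 6.8 also fail in general. For families with locally free cohomology, all three statements are true, and our object restricts to the one in \cite{Pri} (Theorem \ref{flat}). For arbitrary families, a weight filtration over a base of weight $0$ does exist if we pass to continuous coefficients, but H\"older coefficients of a fixed exponent do not suffice (Proposition \ref{cts}).

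Our construction has two limitations: $\fT_W$ is an inverse limit of analytic stacks, and the splitting is only local around reductive points. Remarks \ref{sharp} show that neither can be removed.

Weight filtrations on moduli have previously been studied on the formal neighbourhood of a single point. This began with Simpson \cite{MTS} and Eyssidieux--Simpson \cite{ES}, and Bakker--Brunebarbe--Tsimerman \cite{BBT} treat quasi-projective varieties. Hodge structures on completed jump ideals appear in \cite{Lef} and \cite{Tran}. Global twistor families are developed in \cite{an} by means of $C^*$-algebras, and in \cite{FH} and \cite{KTY} as derived stacks. We know of no earlier global weight filtration which extends across the jump loci.

Several of our tools are established ones. The functor $\eta_t$ is the d\'ecalage of Berthelot--Ogus \cite{BO} (see also \cite{BMS} \S 6). The space $\fT_W$ is a relative of MacPherson's graph construction (\cite{Ful} \S 18.1), whose connection with d\'ecalage is developed in the Stacks Project. The local linear model comes from the formality argument of \cite{DGMS} and \cite{GM}, in the $\SL_2$-parametrised form of \cite{mhs}. On a single twistor fibre, versions of this model are due to Nadel \cite{Nad}, Green--Lazarsfeld \cite{GL} and Budur--Wang \cite{BW}, and a convergent universal connection is constructed in \cite{CDHP} \S 4.

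The sections are arranged as follows.

Section \ref{fam} sets up twistor complexes in families, and Section \ref{obs} identifies the obstruction to filtering them. The stack $\fT_W$ is defined in Section \ref{wt}, and the universal object in Section \ref{htpy}. Section \ref{local} contains the splitting and its consequences. In Section \ref{pluri} we return to the pluriharmonic moduli stack.

Throughout, $X$ is connected and $R$ is a real reductive algebraic group with a Cartan involution $C$; see Remark \ref{pro} for the pro-algebraic case. The letter $V$ denotes a finite-dimensional representation of $R_{\Cx}$. We work over $\Cx$, recording real structures by the conjugation $\tau$. Thus $C^*=\Cx^2-\{0\}$, with co-ordinates $u,v$, and $S=\bG_m^2$ is the complexified Deligne torus. Analytic spaces need not be reduced. Algebras are $R$-equivariant commutative cochain algebras, $\Spec$ of an algebra is taken up to quasi-isomorphism, and pullbacks of such objects are derived.

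\section{Twistor complexes in families}\label{fam}

\begin{definition}
Let $E$ be the Fr\'echet space of smooth sections of a vector bundle on $X$. For a complex analytic subspace $T$ of an open set in $\Cx^k$, define $\O_T(E)$ to be the sheaf of holomorphic $E$-valued functions modulo the ideal of $T$. By Taylor's formula this is functorial in $T$, so it makes sense for every analytic space.
\end{definition}

\begin{remark}\label{invert}
Let $L_z$, for $z\in\Cx^k$, be a holomorphic family of elliptic pseudodifferential operators on $E$, with $L_0$ invertible. For small $z$, the operator $L_z$ is invertible on one Sobolev space, and hence by elliptic regularity on all of them. The inverse is holomorphic in $z$. Thus $L$ is invertible on $\O_T(E)$ near $0$ for every subspace $T$, reduced or not.
\end{remark}

Let $J$ act on $(p,q)$-forms as $i^{p-q}$, and set $d^c=JdJ^{-1}$. We regard the de Rham twistor stack $\fT$ of \cite{Pri} \S 2 as a complex analytic stack. A map $T\to\fT$, which we call a \emph{family}, is given by a map $(u,v):T\to C^*$ and, locally on $T$, a smooth principal $R(\Cx)$-bundle $P$ on $X$ with a flat $(ud+vd^c)$-connection $\nabla$ depending holomorphically on $T$. Isomorphisms are holomorphic families of gauge transformations. The fibre of $\fT$ over $(1,0)$ is $\MdR$.

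\begin{definition}
For a family $T\to\fT$, set
$$
A_T(V):=\bigl(\O_T(A^*(X,P\by^RV)),\nabla\bigr).
$$
Define the algebra $A_T$ to be the union of the $A_T(V)$ over the subrepresentations $V$ of the co-ordinate ring $O(R)$. As a complex, it is $\bigoplus_VA_T(V)\ten V^{\vee}$, for $V$ irreducible. For $o\in T$, write $A_{T,o}$ for the stalk and $A_o$ for the algebra of the family $\{o\}$.
\end{definition}

Over $\MdR$, these algebras define the object $X^{R,\univ}$ of \cite{Pri} Definition 6.3. An element $(\lambda,\mu)\in S$ acts on $(p,q)$-forms as $\lambda^p\mu^q$, and on $\fT$ by conjugating $\nabla$ with this operator. The same operator makes the algebras $A_T$ equivariant for $S$. They are also equivariant for $\tau$.

Say that a bounded complex of finite free modules is \emph{minimal} at a point if its differential vanishes there. Over a local ring, quasi-isomorphic minimal complexes are isomorphic.

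\begin{lemma}\label{perfect}
Near any $o\in T$, there is a decomposition of complexes $A_T(V)=K\oplus L$, with $K$ minimal at $o$ and $L$ contractible. For any $T'\to T$, it induces a decomposition of $A_{T'}(V)$ as the sum of $K\ten\O_{T'}$ and a contractible complex.
\end{lemma}
\begin{proof}
Embed the germ of $T$ in $\Cx^k$ and extend the coefficients of $\nabla$. Choose a hermitian metric, and let $\delta$ be any holomorphic family of first-order operators of degree $-1$ whose value at $o$ is the adjoint of $\nabla_o$. The symbol of $\nabla_o$ at a real covector $\xi\ne0$ is the wedge product with $(u+iv)\xi^{1,0}+(u-iv)\xi^{0,1}\neq0$. Hence $\Delta:=[\nabla,\delta]$ is elliptic near $o$, and it is self-adjoint at $o$. For small $\epsilon$,
$$
\Pi:=\frac1{2\pi i}\oint_{|\zeta|=\epsilon}(\zeta-\Delta)^{-1}d\zeta
$$
is then a holomorphic family of finite rank projections, equal at $o$ to harmonic projection. Its image $K$ is free, and $\Delta+\Pi$ is invertible by Remark \ref{invert}.

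The commutator $[\nabla,\Delta]=[\nabla^2,\delta]$ has coefficients in the ideal of $T$, so the same is true of $[\nabla,\Pi]$. Thus $K$ and $L:=\ker\Pi$ are subcomplexes on $T$. The complex $K$ is minimal at $o$, and $(1-\Pi)(\Delta+\Pi)^{-1}\delta$ contracts $L$. All these operators pull back to $T'$.
\end{proof}

\begin{definition}\label{ideal}
Let $b_V(o):=\dim\H^*(A_o(V))$. Define $I_o(V)\subset\O_{T,o}$ to be the ideal generated by the entries of the differential of $K$, and set $I_o:=\sum_VI_o(V)$. Say that $V$ is \emph{sufficient} at $o$ if $I_o(V)=I_o$.
\end{definition}

These ideals are independent of choices, and commute with pullback along any map of germs. Since $I_o(V\oplus V')=I_o(V)+I_o(V')$ and $\O_{T,o}$ is Noetherian, sufficient representations exist. A bounded complex of finite free modules with free cohomology splits, so $I_o=0$ if and only if $\H^*(A_{T,o})$ is free. For reduced $T$, this just says that each function $b_V$ is constant near $o$.

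Now take a real analytic space $U$, and write $\O_U$ for its sheaf of complex-valued functions. A map $U\to\MH$ (\cite{Pri} \S 3) gives a family of flat connections $D=d^++\vartheta$, decomposed by a metric into unitary and hermitian parts, such that $D$ anticommutes with
$$
D^c:=J(d^+-\vartheta)J^{-1}.
$$
For a local complexification $U_{\Cx}$, the operator $uD+vD^c$ defines a family $U_{\Cx}\by C^*\to\fT$. When $U$ is a point, this is the \emph{preferred section} of $\fT$. We write $A_U$ for the algebra with differential $D$.

Let $\Lambda$ be the adjoint of the Lefschetz operator, and set $\delta:=-[\Lambda,D^c]$ and $\delta^c:=[\Lambda,D]$. Any odd operator $\partial$ of square zero satisfies $[\partial,[\Lambda,\partial]]=0$. Applying this to $uD+vD^c$ gives
\begin{equation}\label{kahler}
[D,\delta]=[D^c,\delta^c]=:\Delta,\qquad [D,\delta^c]=[D^c,\delta]=0.
\end{equation}
The K\"ahler identities of \cite{Sim} \S 2 say that, at each point of $U$, the operators $\delta,\delta^c$ are the adjoints of $D,D^c$.

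\begin{lemma}\label{bicomplex}
Near any $o\in U$, there is a decomposition $A_U(V)=K\oplus L$ preserved by $D$ and $D^c$, with $K$ minimal at $o$ for both. There are operators $h,h^c$ on $L$ with
$$
[D,h]=[D^c,h^c]=1,\qquad[D,h^c]=[D^c,h]=0.
$$
In particular, $(L,uD+vD^c)$ is contractible locally on $C^*$.
\end{lemma}
\begin{proof}
Use the operator $\delta$ above in the proof of Lemma \ref{perfect}. By (\ref{kahler}), both $D$ and $D^c$ commute with $\Delta$, and hence with $\Pi$. Both kill harmonic forms at $o$. Take $h,h^c$ to be $\delta,\delta^c$ followed by $(1-\Pi)(\Delta+\Pi)^{-1}$. For the last statement, use $h/u$ or $h^c/v$.
\end{proof}

\section{Obstructions to weight filtrations}\label{obs}

\begin{definition}\label{pointwise}
For a complex $A$, let $\Rees(A):=\bigoplus_rt^r\tau_{\le r}A$ be the Rees module of the good truncation. For a pluriharmonic bundle $y$ with monodromy $\rho$, set
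$$
X^{\rho,\mal}_{\MTS}:=\Spec\Rees(A_y[u,v],uD+vD^c),
$$
regarded as an algebraic object over $\bA^1\by C^*$.
\end{definition}

For real Zariski-dense $\rho$, this is the complexification of the mixed twistor structure in \cite{mhs}. We now ask when its weight filtration extends over a family $T\to\fT$, allowing the base to be filtered as well.

\begin{definition}\label{wfdef}
Take $o\in T$, and ideals $\O_{T,o}=J_0\supsetneq J_1\supset J_2\supset\cdots$ with $J_kJ_l\subset J_{k+l}$. We think of $J_k$ as the functions of weight at most $-k$. Form the graded ring
$$
\O_J:=\O_{T,o}[t]\oplus\bigoplus_{k>0}J_kt^{-k},
$$
which maps to $\Cx[t]$ by evaluation at $o$. A \emph{weight filtration on $A_{T,o}$ relative to $J_{\bullet}$} is a complex $M$ of graded $\O_J$-modules with
$$
M\tenL_{\O_J}\O_J/(t-1)\simeq A_{T,o},\qquad M\tenL_{\O_J}\Cx[t]\simeq\Rees(A_o),
$$
the second equivalence being graded. The base has \emph{weight $0$} if $J_1=0$.
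\end{definition}

This is a very weak requirement, since $M$ need not be multiplicative or coherent.

\begin{lemma}\label{bock}
Let $(B,\m,k)$ be any local ring, $K$ a minimal complex over $B$, and $M\to K$ a morphism in the derived category. Suppose that $\H^{n+1}(M\tenL k)=0$ and that $\H^n(M\tenL k)\to K^n\ten k$ is surjective. Then the entries of $d:K^n\to K^{n+1}$ lie in $\bigcap_j\m^j$.
\end{lemma}
\begin{proof}
Since $\m^j/\m^{j+1}$ is a $k$-vector space, we have $\H^{n+1}(M\tenL\m^j/\m^{j+1})=0$. By induction, $\H^n(M\tenL B/\m^j)\to\H^n(M\tenL k)$ is surjective for all $j$. Every element of $K^n\ten k$ therefore lifts to a cocycle of $K/\m^jK$. By Nakayama's lemma these cocycles generate $K^n/\m^jK^n$, so $d\equiv0\pmod{\m^j}$.
\end{proof}

\begin{proposition}\label{minimal}
There is a weight filtration on $A_{T,o}$ relative to $J_{\bullet}$ if and only if $I_o\subset J_1$. The smallest such filtration of the base is thus $J_k=I_o^k$.
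\end{proposition}
\begin{proof}
Suppose that $I_o\subset J_1$, and take $K$ as in Lemma \ref{perfect}. The modules $t^nK^n\ten\O_J$ form a subcomplex of $K[t,t^{-1}]$, whose differential vanishes over $\Cx[t]$. Summing over the irreducible summands $V$ of $O(R)$ gives a weight filtration.

Conversely, take a weight filtration and pull it back along $\O_J\to B[t]$, for $B=\O_{T,o}/J_1$. Its graded pieces form a direct system of complexes $M_n$ with colimit $A_{T,o}\tenL B$. By hypothesis, $M_n\tenL\Cx$ has no cohomology above degree $n$, and its map to the colimit is an isomorphism on $\H^n$. Lemma \ref{bock} therefore applies to the composite $M_n\to K\ten B$, for every $V$ and $n$. By Krull's intersection theorem, the differential of $K\ten B$ is zero.
\end{proof}

\begin{example}\label{counter}
Let $X=E\by Y$, for $E$ an elliptic curve and $Y$ a curve of genus $2$, and let $R=\bG_m$. Choose non-zero real harmonic $1$-forms $\phi$ on $E$ and $\psi$ on $Y$. The connections
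$$
D_s=d+\psi+s\phi,\qquad s\in\R,
$$
are pluriharmonic for the constant metric. Each has real monodromy of infinite order, which is thus Zariski dense. By the K\"unneth formula, the cohomology of $D_s$ has dimension $8$ for $s=0$ and vanishes otherwise. Hence $I_0\neq0$.

Now, \cite{Pri} Theorem 6.4 asserts the existence of an object over
$$
[\MH/\langle\tau\rangle]\by[\bA^1/\bG_m]\by[C^*/\bG_m]
$$
which restricts to $X^{R,\univ}$ at $(1,1)$, and to $X^{\rho,\mal}_{\MTS}$ at each real Zariski-dense $\rho$. Pull it back to our family and to $1\in C^*$, and take the stalk at $s=0$. This gives a weight filtration over a base of weight $0$, contradicting Proposition \ref{minimal}. Thus no such object exists, however it is constructed. The same goes for its refinement in \cite{Pri} Proposition 7.4.
\end{example}

\section{The weighted twistor stack}\label{wt}

We now globalise the $I_o$-adic filtrations. Fix a family $T\to\fT$ and a representation $V$.

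By Lemma \ref{perfect}, the sets $T_{\le m}:=\{b_V\le m\}$ are open. If $b_V(o)=m$ and $K$ is minimal at $o$, then $K$ is minimal at precisely those nearby points where $b_V=m$. At the other nearby points, some entry of its differential is a unit. There is therefore a coherent ideal $\sI_m$ on $T_{\le m}$ which has stalk $I_o(V)$ where $b_V(o)=m$, and is the unit ideal elsewhere. We call the subspaces defined by the $\sI_m$ the \emph{strata}.

\begin{definition}
Define $T_V\to T\by\bA^1$ by gluing the analytic spectra of the algebras
$$
\O_{T_{\le m}}[t,t^{-1}\sI_m]\subset\O_{T_{\le m}}[t,t^{-1}],\qquad m\ge0,
$$
along their open subspaces $T_{\le m}\by\bG_m\subset T\by\bG_m$.
\end{definition}

Each chart is a deformation to the normal cone. Thus $t$ is not a zero divisor on $T_V$, the locus $t\neq0$ is $T\by\bG_m$, and the fibre $t=0$ is the disjoint union of the normal cones of the strata. All points over $o\in T$ lie in the chart $m=b_V(o)$, so $T_V$ is Hausdorff. Write $V\le V'$ if every irreducible constituent of $V$ occurs in $V'$.

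\begin{lemma}\label{universal}
\begin{enumerate}
\item Take $(f,t):T'\to T\by\bA^1$ with $t$ not a zero divisor. This lifts to $T_V$ if and only if $I_{f(o)}(V)\O_{T',o}\subset t\O_{T',o}$ for all $o\in T'$, and the lift is unique.
\item The space $T_V$ is functorial in $T$, and commutes with smooth base change. There are compatible maps $T_{V'}\to T_V$ for $V\le V'$.
\item If $V$ is sufficient at $o$, then each map $T_{V'}\to T_V$ is an isomorphism between neighbourhoods of the preimages of $o$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we need only consider points with $t(o)=0$. In a chart with $m>b_V(f(o))$, the function $t$ is invertible over $f(o)$, so a lift must send $o$ to the chart $m=b_V(f(o))$. A lift to that chart amounts to dividing generators of $f^*\sI_m$ by $t$. Since $t$ is not a zero divisor, the quotients are unique and satisfy the necessary relations.

The maps in (2) come from (1), because the ideals $I_o(V)$ commute with pullback and increase with $V$. Rees algebras of ideals commute with flat base change. For (3), the ideal sheaves defining the two relevant charts have the same stalk at $o$, so they agree near $o$.
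\end{proof}

\begin{definition}
Let $\fT_V\to\fT\by\bA^1$ be the representable morphism whose pullback along any smooth $T\to\fT$ is $T_V$. Define the \emph{weighted twistor stack} to be the inverse system $\fT_W:=\{\fT_V\}_V$. For any family $T$, let $T_W:=\varprojlim_VT_V$, as a locally ringed space.
\end{definition}

For every family there is thus a canonical map $T_W\to\fT_W$. By Lemma \ref{universal}(3), the part of $T_W$ over $o$, with its local rings, is that of the analytic spectrum of $\O_{T,o}[t,t^{-1}I_o]$. So $\fT_W$ realises the smallest filtration permitted by Proposition \ref{minimal}, at all points simultaneously.

The action of $S$ on $\fT$ preserves the ideals $I_o(V)$, while $\tau$ exchanges those of $V$ and $\bar V$. By Lemma \ref{universal}(1), both lift to $\fT_W$. So does the action of $\bG_m$ which scales $t$.

\section{The universal mixed Hodge structure}\label{htpy}

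The following form of d\'ecalage will replace good truncation.

\begin{definition}
For a bounded complex $A$ over a ring containing an element $t$, set
$$
(\eta_tA)^n:=\{(a,b)\in A^n\oplus A^{n+1}\,:\,da=tb,\ db=0\},\qquad d(a,b):=(b,0).
$$
If $A$ is an algebra, then so is $\eta_tA$, with
$$
(a,b)(a',b'):=(aa',\,ba'+(-1)^{\deg a}ab').
$$
\end{definition}

The map $(a,b)\mapsto t^na$ is a morphism $\eta_tA\to A$ respecting products, and it is an isomorphism where $t$ is invertible. For a complex $A[t]$ with differential independent of $t$, it identifies $\eta_t(A[t])$ with $\Rees(A)$.

\begin{lemma}\label{eta}
The functor $\eta_t$ is additive and preserves contractible complexes. If $t$ is not a zero divisor on $K$, then $\eta_t(K,td')\cong(K,d')$.
\end{lemma}
\begin{proof}
Additivity is clear. A contractible complex is a sum of complexes $M\xrightarrow{=}M$, and $\eta_t$ sends such a complex to an isomorphic one, with terms $\{(tb,b)\}$ and $\{(b,0)\}$. The last isomorphism is given by $a\mapsto(a,d'a)$.
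\end{proof}

\begin{definition}
For a family $T$, regard each $T_V$ as a family through its map to $T$. Define $\sA_T$ to be the colimit over $V$ of the inverse images on $T_W$ of the algebras $\eta_tA_{T_V}$. Let $X^{R,\univ}_{\MHS}:=\Spec\sA$.
\end{definition}

\begin{theorem}\label{main}
The object $X^{R,\univ}_{\MHS}$ over $\fT_W$ is equivariant for $\bG_m\by S$ and for $\tau$, and has the following properties.
\begin{enumerate}
\item The isotypic components of $\sA_T$ are perfect complexes, and $\sA_{T'}$ is the derived pullback of $\sA_T$ for every map $T'\to T$ of families.
\item Its fibre at $t=1$, $(u,v)=(1,0)$ is $X^{R,\univ}$, over the whole of $\MdR$.
\item Its fibre at $t=0$ is given by the algebra $\H^*(A/tA)$, whose isotypic components are locally free, with the Bockstein differential.
\item For every pluriharmonic bundle, with monodromy $\rho$, the preferred section lifts uniquely to a section $\bA^1\by C^*\to\fT_W$. The pullback of $X^{R,\univ}_{\MHS}$ along it is the analytification of $X^{\rho,\mal}_{\MTS}$.
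\end{enumerate}
\end{theorem}
\begin{proof}
Equivariance for $S$ and $\tau$ is inherited from $A_T$. An element $c\in\bG_m$ acts in degree $n$ by $(a,b)\mapsto(c^nc^*a,c^{n+1}c^*b)$, where $c^*t=ct$.

Take $o\in T$ and $V\le V'$, and write $A_T(V)=K\oplus L$ as in Lemma \ref{perfect}. On $T_{V'}$, near the preimage of $o$, the differential $d_K$ is divisible by $t$. Lemma \ref{eta} then gives
\begin{equation}\label{model}
\eta_tA_{T_{V'}}(V)\cong(K\ten\O_{T_{V'}},\,t^{-1}d_K)\oplus(\text{a contractible complex}).
\end{equation}
This decomposition is compatible with enlarging $V'$ and with maps $T'\to T$, which proves (1). Part (2) holds because $\eta_tA\cong A$ where $t$ is invertible.

For (3), consider the multiplicative map $\sA\to\H^*(A/tA)$ given by $(a,b)\mapsto[a]$. In terms of (\ref{model}), it kills the contractible summand and is reduction modulo $t$ on the other. It therefore induces a quasi-isomorphism from the derived fibre, where the target has the differential $t^{-1}d_K \bmod t$. This is the Bockstein differential $[a]\mapsto[b]$.

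For (4), let $T=C^*$ be the preferred section of a pluriharmonic bundle $y$. By Lemma \ref{bicomplex}, we may take $K$ to be the harmonic forms, with zero differential. Thus all the ideals $I_o$ vanish and $T_W=\bA^1\by C^*$. This gives the section, which is unique by Lemma \ref{universal}(1). Inclusion of polynomials in holomorphic functions gives a map of algebras
$$
\Rees(A_y[u,v])\ten_{\Cx[t,u,v]}\O_{T_W}=\eta_t(A_y[t,u,v])\ten_{\Cx[t,u,v]}\O_{T_W}\to\sA_T.
$$
It is an isomorphism on the harmonic summands, and the complementary summands on both sides are locally contractible. It is therefore a quasi-isomorphism, and (1) completes the proof.
\end{proof}

\begin{remark}\label{pro}
By uniqueness, the section in (4) inherits every symmetry of the preferred section. We thus recover the real structure of $X^{\rho,\mal}_{\MTS}$ when $\rho$ is real, and its $S$-action when $\rho$ comes from a variation of Hodge structure.

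So far we have only used $R$ through one finite-dimensional representation at a time. The constructions $T\mapsto(T_W,\sA_T)$ and Theorem \ref{main} therefore apply unchanged when $R$ is pro-reductive, a family then being a compatible system of families for its algebraic quotients.
\end{remark}

\section{Local structure of the universal homotopy type}\label{local}

Fix a pluriharmonic bundle $y$, with underlying bundle $P$. Write $\Pi$ for harmonic projection and $G$ for Green's operator, and identify cohomology with harmonic forms.

\begin{definition}
Set $H:=\H^*(A_y)$ and $\fh:=\H^1(X,\ad y)$, so $\fh$ acts on $H$ by derivations of degree $1$. Let $Q\subset\fh$ be the cone defined by the quadratic equations $[\omega,\omega]=0$ in $\H^2(X,\ad y)$. Define
$$
N:=\{\omega\in\fh\,:\,\omega\cdot H=0\},\qquad Q':=Q\cap N^{\perp}.
$$
\end{definition}

The constituents of the adjoint representation occur in $O(R)$, so $[N,\fh]=0$. Hence $Q=N\by Q'$ as schemes.

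Let $\row_1:\SL_2\to C^*$ be projection to the first row. For $g=\left(\begin{smallmatrix}u&v\\u'&v'\end{smallmatrix}\right)\in\SL_2$, set
$$
D_g=uD+vD^c,\quad D^c_g=u'D+v'D^c,\quad\delta_g=v'\delta-u'\delta^c,\quad\delta^c_g=u\delta^c-v\delta.
$$
These satisfy (\ref{kahler}) with the same $\Delta$. Each has square zero, commutes with $G$, and has zero composition with $\Pi$ on either side. In particular, $\ker D^c_g=\im\Pi\oplus\im D^c_g$.

\begin{proposition}\label{kuranishi}
On a neighbourhood $T$ of $\{0\}\by\SL_2$ in $Q\by\SL_2$, there is a canonical holomorphic family of forms $\alpha=\alpha(\omega,g)\in A^1(X,\ad P)$ with
$$
\alpha(0,g)=0,\qquad\Pi\alpha=\omega,\qquad D^c_g\alpha=0,\qquad(D_g+\alpha)^2=0.
$$
The resulting map $T\to\fT\by_{C^*}\SL_2$ is smooth along $\{0\}\by\SL_2$.
\end{proposition}
\begin{proof}
By the implicit function theorem in a Sobolev algebra, Kuranishi's equation
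\begin{equation}\label{kur}
\alpha=\omega-\half\delta_gG[\alpha,\alpha]
\end{equation}
has a unique small solution, holomorphic near $\{0\}\by\SL_2$ in $\fh\by\SL_2$. The right-hand side gains a derivative, so $\alpha$ is holomorphic in every Sobolev norm on the same neighbourhood. Clearly $\Pi\alpha=\omega$ and $\delta_g\alpha=0$.

The operator $\Phi:=1-\delta_gG[-,\alpha]$ is invertible near $\omega=0$, by Remark \ref{invert}. Applying $D^c_g$ to (\ref{kur}) gives $\Phi(D^c_g\alpha)=0$, so $D^c_g\alpha=0$. Thus $\alpha-\omega$ is $D^c_g$-exact, and $\Pi[\alpha,\alpha]=\Pi[\omega,\omega]$. Applying $D_g$ to (\ref{kur}) and using the Jacobi identity now gives
$$
\Phi(D_g\alpha+\half[\alpha,\alpha])=\half\Pi[\omega,\omega].
$$
Hence, after any base change, $D_g+\alpha$ is flat if and only if $\omega$ maps to $Q$.

For smoothness, we check the lifting property. Take a closed immersion of germs $T''\subset T'$ and a map $T'\to\fT\by_{C^*}\SL_2$, together with a lift $T''\to T$ sending the base point to $\{0\}\by\SL_2$. A gauge transformation over $T''$ is the product of a constant one and an exponential, so it extends to $T'$. We may therefore assume that the connection over $T'$ is $D_g+a$, where on an ambient space with co-ordinates $z$,
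$$
a=\alpha(\omega_0(z),g(z))+\sum_if_i(z)b_i(z),
$$
with the $f_i$ in the ideal of $T''$.

Temporarily replace the $f_i$ by independent variables $w_i$, and consider the equation
$$
\delta_ga'=0,\qquad a':=\gamma^{-1}a\gamma+\gamma^{-1}D_g\gamma,\qquad\gamma=e^{\xi},\quad\Pi\xi=0.
$$
Its linearisation in $\xi$ at the base point is $\Delta$, which is invertible on $\ker\Pi$. There is thus a unique small holomorphic solution $\xi(z,w)$ in a high Sobolev space. On $1$-forms we have $\delta_g=-\Lambda D^c_g$. In a faithful representation, the equation therefore expresses $\Delta\gamma$ as a polynomial in $\gamma^{\pm1}$ and the first derivatives of $\gamma$, so $\xi$ is holomorphic in every Sobolev norm on the same neighbourhood. By uniqueness, $\xi(z,0)=0$. On substituting $w_i=f_i$, we obtain a gauge transformation over $T'$ which is trivial on $T''$.

Set $\omega:=\Pi a'$, which agrees with $\omega_0$ on $T''$. Over $T'$, flatness and the equation $\delta_ga'=0$ give
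$$
a'=\omega+\delta_gGD_ga'=\omega-\half\delta_gG[a',a'].
$$
Thus $a'-\alpha(\omega,g)$ is killed by the invertible operator $1+\half\delta_gG[a'+\alpha,-]$, so it vanishes. By flatness $\omega$ maps to $Q$, and $(\omega,g):T'\to T$ is the required lift.
\end{proof}

\subsection{Formality and splitting}

Let $T$ be the family of Proposition \ref{kuranishi}, with $\nabla=D_g+\alpha$. Since $\nabla$ anticommutes with $D^c_g$, the sheaf $\sZ:=\ker D^c_g$ is a cochain subalgebra of $A_T$, and $\sB:=\im D^c_g$ is a differential ideal in $\sZ$.

\begin{proposition}\label{linear}
There are morphisms of algebras
$$
A_T\longleftarrow\sZ\xrightarrow{\ \Pi\ }(H\ten\O_T,\ \omega\cdot).
$$
For each $V$, on some neighbourhood of $\{0\}\by\SL_2$, their $V$-components are a split injection and a split surjection of complexes, with contractible complements. The same is true after any base change.
\end{proposition}
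\begin{proof}
Harmonic projection identifies the graded algebra $\sZ/\sB$ with $H\ten\O_T$. As $\alpha-\omega$ is $D^c_g$-exact, the induced differential is multiplication by $\omega$. The exact sequences
$$
0\to\sZ\to A_T\xrightarrow{D^c_g}\sB[1]\to0,\qquad0\to\sB\to\sZ\to H\ten\O_T\to0
$$
are split in each degree, by $\delta^c_gG$ and by the inclusion of harmonic forms. It therefore suffices to contract $\sB(V)$.

Set $h:=\delta_gG$, which anticommutes with $D^c_g$ and so preserves $\sB$. On $\sB$ we have $[\nabla,h]=1+[\alpha,h]$. By Remark \ref{invert}, the operator $1+[\alpha,h]$ is invertible on $A_T(V)$ near $\omega=0$. It commutes with $D^c_g$, so its inverse preserves $\sB(V)$. Then $h(1+[\alpha,h])^{-1}$ is a contraction. All the operators used are compatible with base change.
\end{proof}

\begin{theorem}\label{split}
Along the preimage of $\{0\}\by\SL_2$, the smooth chart $T_W$ of $\fT_W\by_{C^*}\SL_2$ is canonically isomorphic to $N\by Q'\by\bA^1\by\SL_2$, with its map to $T$ given by
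$$
(n,\nu,t,g)\mapsto(n+t\nu,g).
$$
Under this isomorphism, there is a canonical quasi-isomorphism
$$
\row_1^*X^{R,\univ}_{\MHS}\simeq N\by\Spec(H\ten\O_{Q'},\ \nu\cdot)\by\bA^1\by\SL_2.
$$
Precisely, for each sufficiently large $V$, the isomorphism holds on a neighbourhood of the preimage in $T_V$, and on it there is a zigzag of algebra morphisms which are quasi-isomorphisms on $V$-components.
\end{theorem}
\begin{proof}
Take $V$ so large that $N$ is the annihilator of $H(V):=\H^*(A_y(V))$. By Proposition \ref{linear}, the complex $(H(V)\ten\O_T,\omega\cdot)$ is a minimal model for $A_T(V)$ at each point $(0,g)$. The stratum through these points is therefore defined by the linear forms vanishing on $N$. In other words, it is the subspace $N\by\{0\}\by\SL_2$ of $N\by Q'\by\SL_2$.

Since $Q'$ is a cone, its deformation to the normal cone at the vertex is $Q'\by\bA^1$, mapping to $Q'$ by $(\nu,t)\mapsto t\nu$. This gives the first isomorphism.

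Now pull the morphisms of Proposition \ref{linear} back to $T_V$, and apply $\eta_t$. By Lemma \ref{eta}, they remain quasi-isomorphisms on $V$-components. As $N$ annihilates $H$, the last term becomes
$$
\eta_t(H\ten\O,\ (n+t\nu)\cdot)=\eta_t(H\ten\O,\ t\nu\cdot)\cong(H\ten\O,\ \nu\cdot).\qedhere
$$
\end{proof}

Thus the moduli stack and the homotopy type are both constant in the $\bA^1\by\SL_2$ directions. The splitting respects weights, where $H^n$ has weight $n$ and linear functions of $\nu$ have weight $-1$. It depends only on $y$ and the K\"ahler metric.

\begin{corollary}\label{opposed}
Over the preferred section of $y$, the fibre $t=0$ of $\fT_W$ is $Q'\by C^*$, and on it $X^{R,\univ}_{\MHS}$ is given by the algebra $(H\ten O(Q'),\nu\cdot)$. The weight $r$ part
$$
\bigoplus_nH^n\ten O(Q')_{n-r}
$$
of this algebra defines a sum of copies of $\O(r)$ on $\bP^1=C^*/\bG_m$, so is a complex of pure twistor structures of weight $r$.
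\end{corollary}
\begin{proof}
Along the preferred section, harmonic forms trivialise the cohomology algebra. For large $V$, the entries of $t^{-1}d_K$ generate the co-ordinate ring of the normal cone. The Bockstein differential therefore embeds our fibre in $\End(H(V))\by C^*$. At $\omega=0$, the morphisms of Proposition \ref{linear} are the identity on harmonic forms. So Theorem \ref{split} shows that the image of this embedding is $Q'\by C^*$ after pulling back along the surjective submersion $\row_1$, and hence before. The algebra is then given by Theorem \ref{main}(3).

The diagonal $\bG_m\subset S$ scales $(u,v)$, $\nabla$ and $\nu$ by $c$, and $n$-forms by $c^n$. Thus $H^n$ descends to $H^n\ten\O(n)$, while polynomials of degree $k$ in $\nu$ descend to copies of $\O(-k)$.
\end{proof}

\begin{remarks}\label{sharp}
\begin{enumerate}
\item Let $X$ be an elliptic curve and $R=\bG_m$. Every torsion character is an isolated point of a stratum for suitable $V$, and these characters accumulate at $1$. So the inverse system $\fT_V$ does not stabilise on any neighbourhood of $1$, and the neighbourhoods in Theorem \ref{split} must depend on $V$. Nor is there a global splitting, since the de Rham space $\bG_m^2$ and the Dolbeault space $X\by\Cx$ are not biholomorphic.

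\item The splitting does not extend to all non-reductive points. Let $R=\SL_2$, and let $\rho$ have Zariski closure $\bG_a$. Then $\H^0(A_{\rho})=O(\SL_2)^{\bG_a}=\Cx[p,q]$, and $p,q$ generate the unit ideal of $A^0_{\rho}$. The Koszul complex of $(p,q)$ is therefore acyclic on $A_{\rho}$, but not on $\H^*(A_{\rho})$. So $A_{\rho}$ is not formal, and $\Rees(A_{\rho})$ does not split.
\end{enumerate}
\end{remarks}

Constancy in the direction of $N$ has a global consequence. For any $\rho:\pi_1X\to R(\Cx)$, write $X^{\rho,\mal}:=\Spec A_{\rho}$.

\begin{corollary}\label{rigid}
Let $Y$ be an irreducible locally closed subvariety of $\Hom(\pi_1X,R(\Cx))$. Suppose that $\rho,\rho'\in Y$ are reductive, and that every function $b_V|_Y$ attains its minimum at both points. Then $X^{\rho,\mal}\simeq X^{\rho',\mal}$. Consequently, the reductive representations give only countably many homotopy types $X^{\rho,\mal}$ over $\Cx$.
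\end{corollary}
\begin{proof}
For a finite set $\Sigma$ of irreducible representations and $\sigma\in Y$, let $H_{\Sigma}(\sigma)$ be the sum of the corresponding isotypic components of $\H^*(A_{\sigma})$. Give it the product obtained by multiplying and projecting. On the Zariski open subset where its dimension is least, this is an algebraic family of finite-dimensional graded $R$-modules with a product, since it can be computed by simplicial cochains.

By the Riemann--Hilbert correspondence, $Y$ is a family in $\MdR$, and the hypothesis gives $I_{\rho}=0$. Since $\rho$ is reductive, it comes from a pluriharmonic bundle (\cite{Cor}, \cite{Sim} \S 1). By Proposition \ref{kuranishi} with $g=1$, the germ of the family at $\rho$ is pulled back along a map $\omega:Y\to Q$. Proposition \ref{linear} and the vanishing of $I_{\rho}$ show that $\omega$ maps to $N$, and hence that $H_{\Sigma}(\sigma)\cong H_{\Sigma}(\rho)$ for $\sigma$ near $\rho$. The set of $\sigma$ with this property is constructible, so it contains a non-empty Zariski open set. The same holds for $\rho'$, and therefore $H_{\Sigma}(\rho)\cong H_{\Sigma}(\rho')$.

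The sets of such isomorphisms form a countable inverse system of non-empty torsors for linear algebraic groups. By the descending chain condition on closed subgroups, this system is Mittag-Leffler, so its limit is non-empty. Thus $\H^*(A_{\rho})\cong\H^*(A_{\rho'})$ as algebras. Both $A_{\rho}$ and $A_{\rho'}$ are formal, by Proposition \ref{linear} at $\omega=0$, and the first statement follows.

Finally, given a reductive $\rho$, choose $V$ sufficient at $\rho$. Let $Y$ be an irreducible component through $\rho$ of $\{b_V=b_V(\rho)\}$. Then $I_{\rho}$ vanishes on $Y$, so every $b_{V'}|_Y$ is constant near $\rho$ and attains its minimum there. Only countably many varieties $Y$ arise in this way.
\end{proof}

\section{Restriction to the pluriharmonic moduli stack}\label{pluri}

\begin{theorem}\label{flat}
Given a real analytic space $U$, a map $U\to\MH$ and a point $o\in U$, the following are equivalent:
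\begin{enumerate}
\item $A_{U,o}$ has a weight filtration over a base of weight $0$;
\item $\H^*(A_{U,o})$ is free over $\O_{U,o}$;
\item the principle of two types holds on $A_{U,o}$, that is,
$$
\ker D\cap\ker D^c\cap(\im D+\im D^c)=\im DD^c;
$$
\item the map $U_{\Cx}\by C^*\by\bA^1\to\fT\by\bA^1$ lifts to $\fT_W$ along $\{o\}\by C^*\by\bA^1$.
\end{enumerate}
When they hold, the pullback of $X^{R,\univ}_{\MHS}$ is the analytification of
$$
\Spec\Rees(A_{U,o}[u,v],uD+vD^c).
$$
This object has derived fibre $X^{\rho,\mal}_{\MTS}$ at $o$, and splits canonically over $\SL_2$.
\end{theorem}
\begin{proof}
Conditions (1) and (2) are equivalent by Proposition \ref{minimal}. For each $V$, take $K$ and $L$ as in Lemma \ref{bicomplex}. We will show that each of (2), (3) and (4) is equivalent to the condition
\begin{equation}\label{zero}
D=D^c=0\ \text{ on }K,\text{ for all }V.
\end{equation}

Condition (2) says that $D=0$ on $K$ for all $V$. The operator $J$ identifies $D^c$ with the connection $d^+-\vartheta$. The metric identifies this connection on $V$ with the complex conjugate of $D$ on $V^{\vee}$. Thus (2) implies that $D^c$-cohomology is free as well, giving (\ref{zero}).

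By Lemma \ref{universal}(1), condition (4) says that the entries of $uD+vD^c$ on $K$ are divisible by $t$. They are independent of $t$, so this is (\ref{zero}).

The principle of two types always holds on $L$, since any $a\in L$ killed by $D$ and $D^c$ satisfies $a=Dha=DD^ch^cha$. Hence (\ref{zero}) implies (3). Conversely, (3) implies the principle of two types on $K$. Suppose that $M:=DK^n+D^cK^n$ is non-zero, with $n$ as large as possible. Then $M$ is killed by $D$ and $D^c$, so
$$
M=DD^cK^{n-1}\subset D(\m K^n)\subset\m M,
$$
contradicting Nakayama's lemma.

Now assume (\ref{zero}). Locally on $C^*$, each component of the Rees algebra is the sum of $\bigoplus_nt^nK^n[t,u,v]$ and a contractible complex. This gives the derived fibre, and the pullback is identified as in Theorem \ref{main}(4). For the splitting, we follow \cite{mhs} and use the morphisms
$$
(A_{U,o}\ten O(\SL_2),D_g)\longleftarrow\ker D^c_g\longrightarrow\frac{\ker D^c_g}{\im D^c_g}\cong\frac{\ker D\cap\ker D^c}{\im DD^c}\ten O(\SL_2).
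$$
They are isomorphisms on $K$. On $L$, the operator $uh^c-vh$ contracts $D^c_g$, while $v'h-u'h^c$ contracts $D_g$ and anticommutes with $D^c_g$. So they are quasi-isomorphisms, and we apply $\Rees$.
\end{proof}

\begin{corollary}\label{criterion}
The conditions of Theorem \ref{flat} hold for every family through a pluriharmonic bundle $y$ if and only if $\H^1(X,\ad y)$ annihilates $\H^*(A_y)$. The conclusion of \cite{Pri} Theorem 6.4 holds for $(X,R)$ if and only if this is the case at every real Zariski-dense representation.
\end{corollary}
\begin{proof}
If $N=\fh$, then Propositions \ref{kuranishi} and \ref{linear} show that $I_o=0$ for every family through $y$.

Conversely, take a harmonic form $\omega\in\fh$, and set $\omega^c:=JC\tau\omega$. The operator $JC\tau$ conjugates $D$ to $D^c$ and $D^c$ to $-D$, so $\omega^c$ is also killed by $D$ and $D^c$. With the metric fixed, we have $(D+\epsilon\omega)^c=D^c+\epsilon\omega^c$. Thus $D+\epsilon\omega$ is a pluriharmonic family over $\R[\epsilon]/\epsilon^2$. The differential of its minimal complex is $\epsilon$ times multiplication by $\omega$, so condition (2) forces $\omega\in N$.

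In the last statement, necessity follows as in Example \ref{counter}. For sufficiency, the object constructed in \cite{Pri} is the Rees algebra of Theorem \ref{flat}, which then has the required fibres.
\end{proof}

\begin{examples}\label{egs}
\begin{enumerate}
\item The criterion holds when $X$ is a curve, because $\H^0$ and $\H^2$ vanish for non-trivial irreducible $V$ at a Zariski-dense point.

\item It can fail for semisimple $R$, at a variation of Hodge structure. Let $f:X\to Y$ be the universal abelian surface over a compact Shimura curve of sufficiently high level. Let $\rho$ be the uniformising representation in $\SL_2(\R)$, with local system $\vv$. Then $R^1f_*\Cx\cong\vv^{\oplus2}$ and $\vv\ten\vv\cong\End\vv$, so $\H^1(Y,\ad\rho)$ acts non-trivially on $\H^0(Y,\vv\ten R^1f_*\Cx)$. Since the Leray spectral sequence degenerates, it acts non-trivially on $\H^1(X,f^*\vv)$.

\item The splitting has to move the base, even if we ignore weights and products. On an elliptic curve, consider the pluriharmonic family $D=d+a\,dz+b\,d\bar z$, for $(a,b)\in\Cx^2$. We have $D^c=d^c-i\bar b\,dz+i\bar a\,d\bar z$, and near the origin $K$ consists of the constant forms. The entries of $uD+vD^c$ generate the ideal
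$$
(ua-iv\bar b,\ ub+iv\bar a).
$$
A splitting as in \cite{Pri} Proposition 6.8 would make this ideal independent of $(u,v)$. It is not, even in the ring of continuous germs, because $\bar b/b$ has no continuous extension to $b=0$.
\end{enumerate}
\end{examples}

\subsection{Continuous coefficients}

The obstruction in Lemma \ref{bock} disappears when $\m=\m^2$. This suggests that, if we give up coherence and splitting, then a base of weight $0$ can be retained by using continuous functions.

\begin{proposition}\label{cts}
Take any map $U\to\MH$, and let $\sC$ be the sheaf of continuous complex functions on $U$. Over the scheme $C^*$, the algebra
$$
\tilde A:=(A_U\ten_{\O_U}\sC[u,v],\ uD+vD^c)
$$
is canonically quasi-isomorphic to a filtered algebra whose Rees algebra has derived fibre $X^{\rho,\mal}_{\MTS}$ at every point of $U$. For the family of Example \ref{counter}, this fails if $\sC$ is replaced by the H\"older functions of any fixed exponent $\kappa\in(0,1]$.
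\end{proposition}
\begin{proof}
Let $\sC^V$ be the sheaf of functions which are continuous on each set $U_m:=\{b_V=m\}$. By semicontinuity, $\sC^V\subset\sC^{V\oplus V'}$. Set $\sC':=\bigcup_V\sC^V$ and $\tilde A':=\tilde A\ten_{\sC}\sC'$. Using polynomial forms on an interval, define
$$
W_r:=\{(a,\gamma)\in\tilde A\by\tilde A'[x,dx]\,:\,\gamma(0)=a,\ \gamma(1)\in\tau_{\le r}\tilde A'\}
$$
for $r\ge0$. This is a multiplicative filtration, whose union is quasi-isomorphic to $\tilde A$. The map $W_r\to\tau_{\le r}\tilde A'$ is surjective, and its kernel is the homotopy fibre of $\tilde A\to\tilde A'$. It therefore suffices to prove two statements for each $o\in U$: that $\sC'_o\tenL_{\sC_o}\Cx\simeq\Cx$, and that evaluation identifies the derived fibre of $\tau_{\le r}\tilde A'$ with the truncation of the fibre.

The stalk $\sC^V_o$ is a finite sum of terms, one for each $m$. If $m\ne b_V(o)$, then distance from $o$ acts invertibly on this term, so it contributes nothing to either derived fibre. The remaining term is $\sC_o/\mathfrak a$, where $\mathfrak a$ is the ideal of the set $U_m$ containing $o$, which is closed near $o$.

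Now, $\mathfrak a$ is the directed union of the ideals $(f,f^{1/2},f^{1/4},\ldots)$, for $0\le f\in\mathfrak a$. Each of these is the colimit of the system
$$
\sC_o\xrightarrow{f^{1/2}}\sC_o\xrightarrow{f^{1/4}}\sC_o\to\cdots,
$$
whose maps vanish at $o$. Hence $\mathfrak a\tenL\Cx=0$, which gives the first statement. For the second, take a summand $V_0$ of $V$, with $K$ as in Lemma \ref{bicomplex} for $V_0$. At points of $U_m$ near $o$, the $D$-cohomology of $K$ has dimension equal to its rank. By (\ref{kahler}), so does the $D^c$-cohomology. Both operators therefore vanish on $K\ten\sC_o/\mathfrak a$. Its truncation is $K^{\le r}\ten\sC_o/\mathfrak a$, which has the required derived fibre. We now take the colimit over $V$.

For the final assertion, apply Lemma \ref{bock} to the local ring of H\"older germs at $s=0$, as in the proof of Proposition \ref{minimal}. Elements of $\m^j$ are $O(|s|^{j\kappa})$. The entries of the differential of $K$ are analytic, so they would all vanish, whereas $I_0\ne0$.
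\end{proof}

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{DGMS}

\bibitem[BBT]{BBT} B.~Bakker, Y.~Brunebarbe and J.~Tsimerman. The linear Shafarevich conjecture for quasiprojective varieties and algebraicity of Shafarevich morphisms. arXiv:2408.16441.

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze. Integral $p$-adic Hodge theory. \emph{Publ. Math. IH\'ES} 128, 2018.

\bibitem[BO]{BO} P.~Berthelot and A.~Ogus. \emph{Notes on crystalline cohomology}. Princeton University Press, 1978.

\bibitem[BW]{BW} N.~Budur and B.~Wang. Cohomology jump loci of differential graded Lie algebras. \emph{Compos. Math.} 151, 2015. arXiv:1309.2264.

\bibitem[CDHP]{CDHP} J.~Cao, Y.~Deng, C.~D.~Hacon and M.~P\u{a}un. Two-step nilpotent monodromy of local systems on special varieties. arXiv:2603.14539.

\bibitem[Cor]{Cor} K.~Corlette. Flat $G$-bundles with canonical metrics. \emph{J. Differential Geom.} 28, 1988.

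\bibitem[DGMS]{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan and D.~Sullivan. Real homotopy theory of K\"ahler manifolds. \emph{Invent. Math.} 29, 1975.

\bibitem[ES]{ES} P.~Eyssidieux and C.~Simpson. Variations of mixed Hodge structure attached to the deformation theory of a complex variation of Hodge structures. arXiv:0902.2626.

\bibitem[FH]{FH} E.~Franco and R.~Hanson. The Dirac--Higgs complex and categorification of (BBB)-branes. arXiv:2311.10032.

\bibitem[Ful]{Ful} W.~Fulton. \emph{Intersection theory}. Springer, second edition, 1998.

\bibitem[GL]{GL} M.~Green and R.~Lazarsfeld. Higher obstructions to deforming cohomology groups of line bundles. \emph{J. Amer. Math. Soc.} 4, 1991.

\bibitem[GM]{GM} W.~M.~Goldman and J.~J.~Millson. The deformation theory of representations of fundamental groups of compact K\"ahler manifolds. \emph{Publ. Math. IH\'ES} 67, 1988.

\bibitem[KTY]{KTY} J.~Kryczka, Y.~Tanaka and S.-T.~Yau. Lagrangian correspondences of nonabelian Hodge type and shifted twistor structures. arXiv:2606.30637.

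\bibitem[Lef]{Lef} L.-C.~Lef\`evre. Mixed Hodge structures on cohomology jump ideals. arXiv:2106.12339.

\bibitem[Nad]{Nad} A.~M.~Nadel. Singularities and Kodaira dimension of the moduli space of flat Hermitian--Yang--Mills connections. \emph{Compositio Math.} 67, 1988.

\bibitem[Pri1]{Pri} J.~P.~Pridham. Hodge structures on analytic moduli of real pluriharmonic bundles. arXiv:0902.0766.

\bibitem[Pri2]{mhs} J.~P.~Pridham. Formality and splitting of real non-abelian mixed Hodge structures. arXiv:0902.0770. See also: Real non-abelian mixed Hodge structures for quasi-projective varieties: formality and splitting. arXiv:1104.1409.

\bibitem[Pri3]{an} J.~P.~Pridham. Analytic non-abelian Hodge theory. arXiv:1212.3708.

\bibitem[Sim1]{Sim} C.~Simpson. Higgs bundles and local systems. \emph{Publ. Math. IH\'ES} 75, 1992.

\bibitem[Sim2]{MTS} C.~Simpson. Mixed twistor structures. arXiv:alg-geom/9705006.

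\bibitem[Tra]{Tran} Q.-A.~Tran. Rank two cohomology jump loci on projective varieties. arXiv:2610.36251.

\end{thebibliography}

\end{document}
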